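# A short construction of non-reconstructible graphs with one end or countably many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowler, Erde, Heinig, Lehner and Pitz answered two questions of Nash-Williams by constructing non-reconstructible connected graphs of maximum degree five, with one end and with countably many ends. We give a short, self-contained proof of both results and lower the maximum degree to three, which is best possible. Our graphs are disjoint unions of rays or double rays with a matching added. The matching is found by solving equations modulo 2 along the Cayley tree of a free group.

## 1. Introduction

A *card* of a graph $G$ is a graph $G-v$ with $v\in V(G)$. Graphs $G$ and $H$ are *hypomorphic* if there is a bijection $\varphi\colon V(G)\to V(H)$ with $G-v\cong H-\varphi(v)$ for all $v$. A graph is *reconstructible* if every graph hypomorphic to it is isomorphic to it. A *ray* is a one-way infinite path. Two rays of $G$ belong to the same *end* if, for every finite set $S$ of vertices, they have tails in the same component of $G-S$.

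**Previous results.** Locally finite trees with at most countably many ends are reconstructible, by work of Bondy and Hemminger [2], Thomassen [10] and Andreae [1]. Bowler, Erde, Heinig, Lehner and Pitz [3] constructed a non-reconstructible tree of maximum degree three, which necessarily has uncountably many ends.

Nash-Williams [7, 8] proved that a connected locally finite graph is reconstructible if its number of ends is finite and at least two. He asked [9] whether this also holds for one end and for countably many ends. Bowler, Erde, Heinig, Lehner and Pitz [4, Theorems 1.2 and 1.3] answered both questions in the negative, with graphs of maximum degree five.

To my knowledge, theirs is the only previous proof. It is a back-and-forth recursion that matches one pair of cards at a time while maintaining fifteen inductive conditions. Each step applies the infinite "promise closure" of [3], builds an auxiliary tree with compatible symmetries, and glues on the product of that tree with a ray to control the ends.

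**What is new.** We give a direct proof of the following stronger statement.

> **Theorem.** For each $\kappa\in\{1,\aleph_0\}$ there are two hypomorphic, non-isomorphic, connected graphs $G$ and $H$, each with maximum degree three and exactly $\kappa$ ends. Moreover, $H$ is obtained from $G$ by deleting one edge.

Degree three is best possible. The only infinite connected graphs of smaller maximum degree are the ray and the double ray, and both are reconstructible [2, 10].

The proof matches all cards at once and treats both values of $\kappa$ together. The only outside fact it uses is that the Cayley graph of a free group, with respect to a free basis, is a tree.

**The idea.** Fix a graph together with a perfect matching $M$ of optional edges. Adding or removing the optional edge at a vertex $v$ does not change the card at $v$. We choose a set $A\subseteq M$ of edges to be present, in such a way that after finitely many such switches the isomorphism type records exactly the parity of their number. The even graph and the odd graph then have the same cards.

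## 2. The graphs

Let $\Gamma$ be the free group with basis $x_1,x_2,\dots$ and identity $1$. It is countable, so we can fix a sequence $s_1,s_2,\dots$ in which every element of $\Gamma$ occurs infinitely often.

Put $I=\mathbb N=\{1,2,\dots\}$ if $\kappa=1$, and $I=\mathbb Z$ if $\kappa=\aleph_0$. Let
$$p_k=2k^2+3k,\qquad P=\{p_1,p_2,\dots\}=\{5,14,27,44,\dots\}.$$
There are $4(k+1)$ integers strictly between $p_k$ and $p_{k+1}$. Hence $I\setminus P$ splits into *blocks* of four consecutive integers. These are $\{1,\dots,4\}$, $\{6,\dots,9\}$, $\{10,\dots,13\}$, $\{15,\dots,18\},\dots$, together with $\{-3,\dots,0\}$, $\{-7,\dots,-4\},\dots$ if $I=\mathbb Z$.

All our graphs have vertex set $V=\Gamma\times I$. The vertex $(g,i)$ has *height* $i$, and it is a *port* if $i\in P$. For $g\in\Gamma$, the *spine* $R_g$ is the ray or double ray on $\{g\}\times I$ with edges $(g,i)(g,i+1)$.

The set $M$ of optional edges consists of

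- the *chords* $(g,i)(g,i+2)$ and $(g,i+1)(g,i+3)$, for each $g\in\Gamma$ and each block $\{i,\dots,i+3\}$;
- the *links* $\ell(g,n)$, joining $(g,p_{2n-1})$ to $(gs_n,p_{2n})$, for each $g\in\Gamma$ and $n\ge1$.

The chords match up the non-ports and the links match up the ports. So $M$ is a perfect matching of $V$, and it contains no spine edge.

For $B\subseteq M$, let $G(B)$ be the union of all the spines together with the edges in $B$. This graph has maximum degree at most three.

The group $\Gamma$ acts on $V$ by $g(h,i)=(gh,i)$. The action permutes the spines and preserves $M$, so each $g\in\Gamma$ is an isomorphism $G(B)\to G(gB)$.

Let $T$ be the set of edges of $M$ whose lower endvertex lies on $R_1$. Every $m\in M$ can be written uniquely as $gt$ with $g\in\Gamma$ and $t\in T$: here $R_g$ is the spine containing the lower endvertex of $m$.

## 3. Choosing the optional edges

We write $\triangle$ for symmetric difference.

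**Lemma 1.** *There is a set $A$ with $T\subseteq A\subseteq M$ such that:*

*(a) for every $g\in\Gamma$, the set $gA\triangle A$ is finite and has even size;*

*(b) if $E,F\subseteq M$ are finite and $|E|\equiv|F|\pmod 2$, then $g(A\triangle E)=A\triangle F$ for infinitely many $g\in\Gamma$.*

*Proof.* As $M$ is countable, we can list the pairs in (b) as $(E_1,F_1),(E_2,F_2),\dots$, with each pair occurring infinitely often. The set $D_j=(x_jE_j)\triangle F_j$ is finite and has even size. We shall find $A\supseteq T$ with
$$(x_jA)\triangle A=D_j\qquad\text{for all }j\ge 1.\tag{1}$$
In terms of indicator functions, (1) is the system of equations
$$\mathbf 1_A(m)+\mathbf 1_A(x_jm)\equiv\mathbf 1_{D_j}(x_jm)\pmod 2\qquad(m\in M,\ j\ge1).$$

Form an auxiliary graph with vertex set $M$ by drawing, for each equation, an edge between $m$ and $x_jm$. Its components are the orbits $\Gamma t$ with $t\in T$. Each is a copy of the Cayley graph of $\Gamma$, hence a tree, and contains exactly one element of $T$.

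In each tree set $\mathbf 1_A(t)=1$ and work outwards from $t$, using the equation on each edge to define the value at its farther endvertex. This satisfies all the equations, so (1) holds.

By (1),
$$x_j(A\triangle E_j)=A\triangle D_j\triangle x_jE_j=A\triangle F_j,$$
which proves (b). For (a), use the identities
$$ghA\triangle A=g(hA\triangle A)\triangle(gA\triangle A),\qquad g^{-1}A\triangle A=g^{-1}(gA\triangle A).$$
They show that the elements $g$ for which $gA\triangle A$ is finite and of even size form a subgroup. By (1) it contains every $x_j$, so it is $\Gamma$. ∎

Fix such a set $A$, and call $B\subseteq M$ *admissible* if $A\triangle B$ is finite.

Let $B$ be admissible and $g\in\Gamma$. All the links $\ell(g,1),\ell(g,2),\dots$ lie in $gT\subseteq gA$, and $gA\triangle B$ is finite by (a). So all but finitely many of these links lie in $B$. By the choice of the sequence $(s_n)$, this gives:

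> $(*)$ If $B$ is admissible and $g,h\in\Gamma$, then there are infinitely many $n$ with $\ell(g,n)\in B$ and $gs_n=h$.

In particular, any two spines are joined by infinitely many links of $B$, and $G(B)$ has maximum degree exactly three.

## 4. Ends and isomorphisms

**Lemma 2.** *If $B$ is admissible, then $G(B)$ is connected and has exactly $\kappa$ ends.*

*Proof.* Let $S\subseteq V$ be finite, and let $U_g$ be the component of $R_g-S$ that contains all sufficiently high vertices of $R_g$. Then $U_g=R_g$ for all but finitely many $g$. By $(*)$, any two of the $U_g$ are joined by a link, so they all lie in one component $K_S$ of $G(B)-S$. Taking $S=\emptyset$ shows that $G(B)$ is connected.

If $I=\mathbb N$, only finitely many vertices lie outside $K_S$. So every ray has a tail in $K_S$, for every $S$, and there is exactly one end.

If $I=\mathbb Z$, let $L_g$ be the ray $(g,0),(g,-1),(g,-2),\dots$. The only edge leaving its vertex set is $(g,0)(g,1)$, so the rays $L_g$ belong to $\aleph_0$ distinct ends. A ray belonging to none of these ends meets each $L_g$ in a finite set. The vertices outside $K_S$ are covered by a finite set and finitely many of the $L_g$, so such a ray has a tail in $K_S$, for every $S$. Hence there is at most one further end. ∎

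**Lemma 3.** *If $B$ and $C$ are admissible and $G(B)\cong G(C)$, then $C=\gamma B$ for some $\gamma\in\Gamma$.*

*Proof.* Let $f\colon G(B)\to G(C)$ be an isomorphism.

*Step 1: $f$ preserves links.* A port lies in no triangle: its two spine neighbours are not adjacent to each other, and neither is adjacent to another port. A non-port of degree three is incident with a chord, so it lies in a triangle. Thus, in either graph, the endvertices of links are exactly the vertices of degree three that lie in no triangle. The links are exactly the edges between two such vertices. So $f$ maps the links of $B$ onto the links of $C$.

Delete the links from $G(B)$. The resulting components are the graphs $R_g(B)$, each consisting of a spine $R_g$ and its chords in $B$. The same holds for $C$. Hence there is a permutation $\pi$ of $\Gamma$ such that $f$ maps each $R_g(B)$ isomorphically onto $R_{\pi(g)}(C)$.

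*Step 2: $f$ preserves the heights of the cutvertices of $R_g(B)$.* Fix $g$. A vertex $(g,i)$ is a cutvertex of $R_g(B)$ if and only if $i-1\in I$ and $(g,i-1)(g,i+1)\notin B$. In particular, every port on $R_g$ is a cutvertex, and the heights of the cutvertices determine the chords.

Deleting a cutvertex leaves two components, its *sides*: the vertices below it and the vertices above it. If $u,v$ are distinct cutvertices of heights $i,j$, then exactly $|i-j|-1$ vertices lie both on $v$'s side of $u$ and on $u$'s side of $v$. The same statements hold in $R_{\pi(g)}(C)$, so $f$ preserves $|i-j|$. It therefore acts on the heights of the cutvertices of $R_g(B)$ by a map
$$i\mapsto\varepsilon i+c,\qquad\varepsilon\in\{1,-1\},\quad c\in\mathbb Z.$$

By $(*)$, infinitely many ports on $R_g$ are endvertices of links of $B$. So by Step 1 this map sends infinitely many elements of $P$ into $P$. Since $P$ is bounded below, $\varepsilon=1$. Since the gaps in $P$ tend to infinity, $c=0$.

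It follows that $f(g,p)=(\pi(g),p)$ for all $p\in P$, and that $R_g(B)$ and $R_{\pi(g)}(C)$ have their chords at the same heights.

*Step 3: $\pi$ is a left translation.* Put $\gamma=\pi(1)$ and let $h\in\Gamma$. By $(*)$, the set $B$ contains a link $\ell(1,n)$ with $s_n=h$. Its image under $f$ is a link joining $(\gamma,p_{2n-1})$ to $(\pi(h),p_{2n})$. This link can only be $\ell(\gamma,n)$, so $\pi(h)=\gamma s_n=\gamma h$.

By Step 2, the sets $C$ and $\gamma B$ now have the same chords. Also $f$ agrees with $\gamma$ on all ports, so by Step 1 they have the same links. Hence $C=\gamma B$. ∎

## 5. Proof of the Theorem

Choose an edge $e\in A$ and put
$$G=G(A),\qquad H=G(A\triangle\{e\})=G-e.$$
Both graphs have maximum degree three. By Lemma 2, both are connected and have exactly $\kappa$ ends.

**They are not isomorphic.** Otherwise Lemma 3 gives $\gamma\in\Gamma$ with $\gamma A\triangle A=\{e\}$, contrary to Lemma 1(a).

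**They are hypomorphic.** Let $B,C$ be the sets $A$ and $A\triangle\{e\}$, in either order. Let $v\in V$, and let $m$ be the edge of $M$ at $v$. The sets $B\triangle\{m\}$ and $C$ differ from $A$ in finite sets whose sizes have the same parity. By Lemma 1(b), there are infinitely many $g\in\Gamma$ with $g(B\triangle\{m\})=C$. For each of them,
$$G(B)-v\;=\;G(B\triangle\{m\})-v\;\cong\;G(C)-gv,$$
and distinct elements $g$ give distinct vertices $gv$.

So an isomorphism type that occurs as a card of one of $G,H$ occurs infinitely often as a card of the other, and hence infinitely often in both. As $V$ is countable, each such type arises from exactly $\aleph_0$ vertices of $G$ and exactly $\aleph_0$ vertices of $H$. Matching these vertices type by type gives a bijection $\varphi\colon V\to V$ with $G-v\cong H-\varphi(v)$ for all $v$. ∎

## Sources of ideas

A set $A$ for which every $gA\triangle A$ is finite is called *almost invariant* or *commensurated*. Such sets are classical in the theory of ends of groups; see Cornulier [6]. The parity of $|gA\triangle A|$ is the reduction modulo 2 of the transfer character [6, §4.H].

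The solution of (1) is an elementary instance of two standard facts of group cohomology [5]: a 1-cocycle on a free group can be prescribed freely on a basis, and a module coinduced from the trivial subgroup has no first cohomology.

The growing gaps in $P$ play a role similar to that of the increasingly long bare paths in [3, 4]. For $\kappa=\aleph_0$, the arrangement of one main end and countably many isolated ends is the same as in [4].
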